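\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cc}{\mathfrak{c}}
\DeclareMathOperator{\dist}{dist}

\title{Hereditarily minimally almost-periodic\\ topologies on abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A Hausdorff abelian group is {\em hereditarily minimally almost-periodic} if none of its infinite subgroups has a non-trivial continuous character. We determine the abelian groups $A$ that admit such a topology with a faithful continuous unitary representation: either $A$ is torsion-free, or $|A|\leq\cc$ and the $p$-ranks of $A$ are finite and satisfy $r_p(A)=o(\log p)$. The condition on the $p$-ranks alone characterizes the groups that admit a topology with a faithful representation and no infinite maximally almost-periodic subgroup. For arbitrary Hausdorff topologies, the same conditions are necessary with $\log^3 p$ in place of $\log p$. In particular, finiteness of all $p$-ranks is not sufficient.
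\end{abstract}

\section{Introduction}

If the continuous characters of an abelian topological group separate its points, then the same holds for each of its subgroups. The absence of continuous characters is far less stable, as Example~\ref{ex:L} shows.

Put $\T=\R/\Z$, and $\rho(t)=|e^{2\pi i t}-1|$ for $t\in\T$. An abelian topological group is {\em maximally almost-periodic} if its continuous homomorphisms into $\T$ separate points, and {\em minimally almost-periodic} if all of them are zero (cf.~\cite{NW}). The latter property passes to continuous homomorphic images and to dense subgroups.

\begin{example}\label{ex:L}
Let $L$ be the group of measurable functions $f\colon[0,1]\to\T$, identified almost everywhere, with the norm
\[
\|f\|=\Bigl(\int_0^1\rho(f(t))^2\,dt\Bigr)^{1/2}.
\]
The functions that vanish off a given interval of length $1/n$ form a subgroup on which the norm is at most $2/\sqrt n$, and for each $n$ these subgroups generate $L$. As $\T$ has no small subgroups, $L$ is minimally almost-periodic. Nevertheless, the constant functions form a copy of $\T$ in $L$. Note that $L$ is separable, and that multiplication by $e^{2\pi i f}$ is a faithful continuous unitary representation of $L$ on $L^2[0,1]$.
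\end{example}

Protasov and Comfort asked which abelian groups admit a minimally almost-periodic Hausdorff topology (cf.~\cite{Comfort}). Ajtai, Havas and Koml\'os \cite{AHK} had constructed such topologies on several basic groups, including $\Z$ and $\Z(p^\infty)$. The problem was solved by Gabriyelyan \cite{Gab} for countable groups, and by Dikranjan and Shakhmatov \cite{DS} in general. In particular, every unbounded abelian group admits such a topology.

It is natural to ask when a single topology can serve for all subgroups at once. Finite subgroups are discrete, and must be excluded. Thus, we call a Hausdorff abelian group {\em hereditarily minimally almost-periodic} if each of its infinite subgroups is minimally almost-periodic.

\begin{example}\label{ex:Sip}
Every minimally almost-periodic Hausdorff topology on $\Z$ or $\Z(p^\infty)$ is hereditarily so, because each infinite subgroup is a continuous homomorphic image of the whole group. At the other extreme, Sipacheva \cite{Sip} recently proved that every infinite Hausdorff abelian group of prime exponent has an infinite maximally almost-periodic subgroup.
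\end{example}

This leads to two problems, which we have not seen stated in this generality:

\begin{problem}\label{prob:noMAP}
Which abelian groups admit a Hausdorff group topology with no infinite maximally almost-periodic subgroup?
\end{problem}

\begin{problem}\label{prob:her}
Which abelian groups admit a hereditarily minimally almost-periodic topology?
\end{problem}

For an abelian group $A$, let $A[n]$ be the kernel of multiplication by $n$, and let the {\em $p$-rank} $r_p(A)$ be the dimension of $A[p]$ over $\Z/p\Z$. By Sipacheva's theorem, both problems require every $r_p(A)$ to be finite. One might expect this to suffice, but the answer also depends on how fast the ranks grow. We say that $A$ has {\em sublogarithmic ranks} if
\begin{equation}\label{eq:sublog}
r_p(A)<\infty\ \text{ for every prime }p,\qquad\text{and}\qquad
\lim_{p\to\infty}\frac{r_p(A)}{\log p}=0.
\end{equation}

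\bigskip

We solve both problems completely for topologies that have a faithful unitary representation. (Representations of topological groups are always assumed to be strongly continuous.) In this setting, the answer to Problem~\ref{prob:noMAP} is (\ref{eq:sublog}). For Problem~\ref{prob:her}, the group must in addition be torsion-free or of cardinality at most $\cc$. For arbitrary Hausdorff topologies, we obtain the same answers except in one case, which we leave open: that of $p$-ranks which are finite and $o(\log^3p)$, but not $o(\log p)$.

The paper is arranged as follows. In section~\ref{sect:finite}, we show that a seminorm on $(\Z/p\Z)^r$ with a large ball of small radius must be small on a whole non-trivial subgroup (Theorem~\ref{thm:finite}). In section~\ref{sect:MAP}, this is used to find maximally almost-periodic subgroups (Theorem~\ref{thm:MAP}), and the restriction on the cardinality is derived (Proposition~\ref{prop:card}). In section~\ref{sect:L}, we embed groups into $L$ in such a way that all their infinite subgroups become dense (Theorem~\ref{thm:embed}). The characterizations are assembled in section~\ref{sect:char} (Theorem~\ref{thm:main}).

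\section{Seminorms on finite elementary groups}
\label{sect:finite}

A {\em seminorm} on an abelian group is a non-negative subadditive function $\nu$ with $\nu(0)=0$ and $\nu(-x)=\nu(x)$. It is a {\em norm} if it vanishes only at $0$. We call $\nu$ {\em Hilbertian} if $\nu(x)=\|\pi(x)v-v\|$ for some unitary representation $\pi$ and some unit vector $v$. Averages over finite sets are denoted by $\E$.

\begin{theorem}\label{thm:finite}
Let $\nu$ be a seminorm on $V=(\Z/p\Z)^r$, and let $\eta,\delta>0$. Suppose that every subgroup of order $p$ contains an element $x$ with $\nu(x)>\eta$. Put $B=\{x\in V\mid\nu(x)\leq\delta\}$ and $\alpha=|B|/|V|$.
\begin{enumerate}
\item[\rm(a)] If $\nu$ is Hilbertian and $\theta=2\delta/\eta$, then
\[
\alpha\leq e^{r\theta}\Bigl(\frac1p+\frac{\sqrt\theta}{2}\Bigr)^r.
\]
\item[\rm(b)] For arbitrary $\nu$, if $\delta\leq\eta/16$, $h\geq1$ and $\alpha\geq e^{-h}$, then
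\[
r\leq 4h+10^9(\delta/\eta)^2h^3.
\]
\end{enumerate}
\end{theorem}

The statement is a relative of the Bogolyubov-Ruzsa lemma, and its proof follows the pattern of Sanders' work \cite{Sanders}. Part (a) plays the role of Chang's bound for the large spectrum \cite{Chang}. Part (b) is reduced to (a) by the sampling method of Croot and Sisask \cite{CS}, which we apply inside an exponential.

\begin{proof}
(a) Decomposing $\pi$ into characters, one obtains a probability measure $\sigma$ on the dual group $\widehat V$ such that
\[
\nu(x)^2=\sum_{\chi\in\widehat V}\sigma(\chi)\rho(\chi(x))^2.
\]
Put $\Gamma=\{\chi\in\widehat V\mid \E_{x\in B}\,\rho(\chi(x))^2\leq\theta^2\}$. By Markov's inequality,
$\sigma(\widehat V\setminus\Gamma)\leq\delta^2/\theta^2=\eta^2/4$. Since $\rho\leq2$, every $x$ in the annihilator of $\Gamma$ satisfies $\nu(x)\leq\eta$. Thus, the annihilator has no subgroup of order $p$, and so it is trivial. Therefore, $\Gamma$ contains a basis $\chi_1,\ldots,\chi_r$ of $\widehat V$.

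The average over $B$ of $Q(x)=\theta^{-1}\sum_i\rho(\chi_i(x))^2$ is at most $r\theta$. By Jensen's inequality and the independence of the $\chi_i$,
\[
\alpha e^{-r\theta}\leq\alpha\,\E_{x\in B}\,e^{-Q(x)}\leq\E_{x\in V}\,e^{-Q(x)}
=\Bigl(\frac1p\sum_{j=0}^{p-1}e^{-\rho(j/p)^2/\theta}\Bigr)^r.
\]
One has $\rho(t)\geq4|t|$ for $|t|\leq\frac12$. Hence, the expression in parentheses is at most
\[
\frac1p+\int_\R e^{-16t^2/\theta}\,dt=\frac1p+\frac{\sqrt{\pi\theta}}4\leq\frac1p+\frac{\sqrt\theta}2.
\]

(b) Equip $V$ with the uniform probability measure, and for a function $g$ on $V$, write $\tau_yg(x)=g(x-y)$. Put
\[
\beta=\frac{16h}{\eta},\qquad F(x)=\E_{a\in B}\,\nu(x-a),\qquad w=e^{-\beta F},\qquad
\nu'(y)=\frac{\|\tau_yw-w\|_2}{\|w\|_2}.
\]
Then $|F-\nu|\leq\delta$, and $\nu'$ is a Hilbertian seminorm. We are going to apply (a) to $\nu'$.

First, we show that
\begin{equation}\label{eq:far}
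\nu(y)>\eta\ \Longrightarrow\ \nu'(y)>1.
\end{equation}
Write $w=w_0+w_1$, where $w_0$ is the restriction of $w$ to $\{\nu\leq\eta/2\}$. On $B$, one has $F\leq\eta/8$, and so $\|w\|_2^2\geq\alpha e^{-4h}\geq e^{-5h}$. On the support of $w_1$, one has $F\geq3\eta/8$, and so $\|w_1\|_2^2\leq e^{-12h}$. Thus, $\|w_1\|_2\leq\|w\|_2/30$. If $\nu(y)>\eta$, then $w_0$ and $\tau_yw_0$ have disjoint supports, and therefore
\[
\nu'(y)\geq\frac{\sqrt2\,\|w_0\|_2-2\|w_1\|_2}{\|w\|_2}\geq\frac{29\sqrt2-2}{30}>1.
\]

Next, we show that $\nu'$ has a large ball of small radius. Put $\gamma=1/400$ and $s=\lceil8\beta^2\delta^2/\gamma^2\rceil$. For $\underline a=(a_1,\ldots,a_s)\in V^s$, set
\[
w_{\underline a}(x)=\exp\Bigl(-\frac\beta s\sum_{i=1}^s\nu(x-a_i)\Bigr).
\]
Fix $x$, and choose $\underline a$ uniformly at random from $B^s$. Then $w_{\underline a}(x)=w(x)e^Y$, where $Y$ is a sum of $s$ independent centered random variables, each with values in an interval of length $2\beta\delta/s$. Hoeffding's lemma \cite{Hoe} states that $\E e^{tZ}\leq e^{t^2l^2/8}$ for a centered variable $Z$ with values in an interval of length $l$. It gives
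\[
\E e^{2Y}\leq e^{2\beta^2\delta^2/s}\leq e^{\gamma^2/4}\leq1+\gamma^2/2.
\]
Since $\E e^Y\geq1$, it follows that $\E(e^Y-1)^2\leq\gamma^2/2$. Multiplying by $w(x)^2$ and averaging over $x$, we get $\E\|w_{\underline a}-w\|_2^2\leq\frac12\gamma^2\|w\|_2^2$. Consequently, the set
\[
G=\{\underline a\in V^s\mid\|w_{\underline a}-w\|_2\leq\gamma\|w\|_2\}
\]
contains at least half of $B^s$. By averaging over $V^s$, there is $\underline b\in V^s$ such that
\[
X=\{y\in V\mid\underline b+(y,\ldots,y)\in G\}
\]
has at least $\frac12\alpha^s|V|$ elements. One has $w_{\underline b+(y,\ldots,y)}=\tau_yw_{\underline b}$, and so $\|w_{\underline b}-\tau_{-y}w\|_2\leq\gamma\|w\|_2$ for every $y\in X$. Hence, $\nu'\leq2\gamma$ on $X-X$.

By (\ref{eq:far}), part (a) applies to $\nu'$, with $1$ and $2\gamma$ in place of $\eta$ and $\delta$. Here $\theta=1/100$, and so
\[
\tfrac12e^{-hs}\leq\tfrac12\alpha^s\leq e^{r/100}\bigl(\tfrac12+\tfrac1{20}\bigr)^r\leq e^{-r/2}.
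\]
Therefore, $r\leq2hs+2\leq4h+4096\gamma^{-2}(\delta/\eta)^2h^3$. Since $4096\gamma^{-2}<10^9$, the proof is complete.
\end{proof}

\section{Maximally almost-periodic subgroups}
\label{sect:MAP}

In this section, we establish the necessary conditions. The first extends Sipacheva's theorem, which corresponds to the finiteness assertion in (a). Our proof does not use that theorem.

\begin{theorem}\label{thm:MAP}
Let $A$ be a Hausdorff abelian group with no infinite maximally almost-periodic subgroup. Then:
\begin{enumerate}
\item[\rm(a)] every $r_p(A)$ is finite, and $r_p(A)=o(\log^3p)$;
\item[\rm(b)] if $A$ has a faithful unitary representation, then $r_p(A)=o(\log p)$.
\end{enumerate}
\end{theorem}

The subgroups that we look for are of two kinds: discrete ones, and those whose open subgroups of finite index separate points.

\begin{lemma}\label{lem:two}
Let $S$ be an abelian group topologized by a norm $\nu$, and suppose that $S$ has no infinite maximally almost-periodic subgroup.
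\begin{enumerate}
\item[\rm(a)] There is $\eta>0$ such that every subgroup of prime order has an element of norm greater than $\eta$.
\item[\rm(b)] For every $\delta>0$, there is a finite subgroup $F$ of $S$ such that every subgroup of prime order has a non-zero element $z$ with $\dist(z,F)\leq\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that no such $\eta$ exists. We choose subgroups $C_1,C_2,\ldots$ of prime order recursively, with $C_1$ arbitrary. Put $F_n=C_1+\cdots+C_n$, let $m_n$ be the least norm of a non-zero element of $F_n$, and pick $C_{n+1}$ such that $\nu\leq m_n/4$ on $C_{n+1}$. Then $m_{n+1}\leq m_n/4$, and so $R=\bigcup F_n$ is infinite.

The subgroup $R_n=\sum_{k>n}C_k$ satisfies $R=F_n+R_n$, and $\nu\leq m_n/3$ on $R_n$. Thus, $\nu\geq2m_n/3$ on $R\setminus R_n$. Therefore, the $R_n$ are open subgroups of finite index in $R$, and their intersection is trivial. The characters of the finite groups $R/R_n$ then show that $R$ is maximally almost-periodic, a contradiction.

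(b) Suppose that the statement fails for $\delta$. Starting with $F_0=\{0\}$, choose a subgroup $C_{n+1}$ of prime order all of whose non-zero elements have distance greater than $\delta$ from $F_n$, and put $F_{n+1}=F_n+C_{n+1}$. The $F_n$ increase strictly, and by induction, their non-zero elements have norm greater than $\delta$. Hence, $\bigcup F_n$ is an infinite discrete subgroup. This is a contradiction, because discrete abelian groups are maximally almost-periodic.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MAP}]
Pick a countable subgroup $S$ of $A$ such that $r_p(S)=\min\{r_p(A),\aleph_0\}$ for every $p$. It suffices to prove the assertions about the ranks for $S$.

The topology of an abelian group is generated by its continuous seminorms. Since $S$ is countable and Hausdorff, a weighted sum of countably many bounded ones is a continuous norm $\nu$ on $S$. If $A$ has a faithful unitary representation $\pi$, then $\nu$ may be taken Hilbertian. Indeed, choose unit vectors $v_1,v_2,\ldots$ such that each non-zero element of $S$ moves one of them, and use the vector $\bigoplus 2^{-n/2}v_n$ in the direct sum of countably many copies of $\pi$.

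A subgroup that is maximally almost-periodic with respect to $\nu$ is also so in $A$. Thus, Lemma~\ref{lem:two} applies to $(S,\nu)$. Take $\eta$ from its part (a), fix $0<\delta\leq\eta/16$, and take $F$ from its part (b), applied to $\delta/2$.

Let $V\subseteq S[p]$ be a subgroup of finite dimension $r\geq1$. It has at least $p^{r-1}$ subgroups of order $p$, and any two of them meet trivially. Therefore, at least $p^{r-1}/|F|$ elements of $V$ lie within $\delta/2$ of one and the same element of $F$. Their differences have norm at most $\delta$, and so
\begin{equation}\label{eq:density}
\frac{|\{x\in V\mid\nu(x)\leq\delta\}|}{|V|}\geq\frac1{p|F|}.
\end{equation}
Note that $F$ depends on neither $p$ nor $V$.

(a) By Theorem~\ref{thm:finite}(b), one has $r\leq4h+10^9(\delta/\eta)^2h^3$, where $h=1+\log(p|F|)$. As $V$ is arbitrary, $r_p(S)$ is finite, and
\[
\limsup_{p\to\infty}\frac{r_p(S)}{\log^3p}\leq10^9(\delta/\eta)^2.
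\]
The statement follows by letting $\delta\to0$.

(b) Put $\theta=2\delta/\eta\leq1/8$. For $p\geq2/\sqrt\theta$, Theorem~\ref{thm:finite}(a) and (\ref{eq:density}) yield $1/(p|F|)\leq(2\sqrt\theta)^{r_p(S)}$. Hence,
\[
\limsup_{p\to\infty}\frac{r_p(S)}{\log p}\leq\frac1{\log\bigl(1/(2\sqrt\theta)\bigr)},
\]
and the right side tends to $0$ with $\delta$.
\end{proof}

\begin{example}
All $p$-ranks of $\bigoplus_p(\Z/p\Z)^p$ are finite. Nevertheless, by Theorem~\ref{thm:MAP}(a), this group has an infinite maximally almost-periodic subgroup in every Hausdorff group topology.
\end{example}

Problem~\ref{prob:her} has a further obstruction, of a set-theoretic nature.

\begin{proposition}\label{prop:card}
A hereditarily minimally almost-periodic group $A$ with $|A|>\cc$ is torsion-free.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:MAP}(a), every $A[n]$ is finite, and so the torsion subgroup of $A$ is countable. Thus, $A$ contains an independent family $\{x_\alpha\mid\alpha<\cc^+\}$ of elements of infinite order. Assume that $t\neq0$ has finite order, and pick a neighborhood $U$ of zero such that $(U+U-U)\cap\langle t\rangle=\{0\}$.

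For $\alpha<\beta$, the group $\langle t\rangle\oplus\langle x_\beta-x_\alpha\rangle$ is minimally almost-periodic, and so its proper subgroup $\langle x_\beta-x_\alpha\rangle$ is not open in it. Therefore, $U$ contains an element
\[
u_{\alpha\beta}=t_{\alpha\beta}+n_{\alpha\beta}(x_\beta-x_\alpha),
\qquad 0\neq t_{\alpha\beta}\in\langle t\rangle,\quad n_{\alpha\beta}\in\Z.
\]
By the Erd\H{o}s-Rado theorem \cite{ER}, every coloring of the pairs from $\cc^+$ with countably many colors has an uncountable homogeneous set. In particular, there are $\alpha<\beta<\gamma$ whose three pairs have the same value $(t',n)$ of $(t_{\alpha\beta},n_{\alpha\beta})$. Hence,
\[
0\neq t'=u_{\alpha\beta}+u_{\beta\gamma}-u_{\alpha\gamma}\in U+U-U,
\]
contrary to the choice of $U$.
\end{proof}

\section{Dense subgroups of \emph{L}}
\label{sect:L}

In this section, we construct the required topologies inside the group $L$ of Example~\ref{ex:L}. Glasner \cite{Glasner} showed that $L$ has dense cyclic subgroups, and Melleray and Tsankov \cite{MT} used Baire category to map unbounded countable abelian groups densely into $L$. Here, density is needed for all infinite subgroups simultaneously.

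\begin{theorem}\label{thm:embed}
Let $A$ be an abelian group with sublogarithmic ranks and $|A|\leq\cc$. There is an injective homomorphism $\Phi\colon A\to L$ such that $\Phi(B)$ is dense in $L$ for every infinite subgroup $B$ of $A$.
\end{theorem}

The proof requires some preparation. Let $L_d\subseteq L$ consist of the functions that are constant on each of $d$ equal subintervals of $[0,1]$, and identify $L_d$ with $\T^d$. Approximating a real-valued lift of $f$ by step functions shows that
\begin{equation}\label{eq:step}
\lim_{d\to\infty}\dist(f,L_d)=0\qquad\text{for every }f\in L.
\end{equation}
For a positive integer $H$, we say that $u=(u_1,\ldots,u_d)\in L_d$ is {\em $H$-good} if there is a set $I\subseteq\{1,\ldots,d\}$ with $|I|\geq d-d/H$ such that
\[
\sum_{i\in I}h_iu_i=0,\quad h_i\in\Z,\quad|h_i|\leq H
\qquad\Longrightarrow\qquad h_i=0\ \text{ for all }i\in I.
\]
The freedom to discard a small proportion of the coordinates is essential, because a character of a non-cyclic finite group always has a non-trivial kernel. This device goes back to K\v{r}\'{\i}\v{z}'s use of Hamming balls \cite{Kriz}. The first lemma is the usual Riesz product proof of Kronecker's theorem.

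\begin{lemma}\label{lem:Kron}
If $u\in L_d$ is $H$-good, then $\dist(f,\langle u\rangle)\leq\sqrt{6/H}$ for every $f\in L_d$.
\end{lemma}

\begin{proof}
Let $K$ be the closure of $\langle u\rangle$ in $\T^d$, equipped with its Haar probability measure. Consider the Fej\'er kernel $P(t)=\sum_{|j|<H}(1-|j|/H)e^{2\pi ijt}\geq0$, and put $R(y)=\prod_{i\in I}P(y_i-f_i)$. By the choice of $I$, a trigonometric polynomial in the variables $y_i$ ($i\in I$) of degree at most $H$ in each of them integrates over $K$ to its constant term. Thus,
\[
\int_KR(y)\,dy=1,\qquad\text{and}\qquad\int_KR(y)\rho(y_i-f_i)^2\,dy=\frac2H\quad\text{for }i\in I.
\]
The coordinates outside $I$ contribute at most $4/H$ to $\|y-f\|^2$. Therefore, $\int_KR(y)\|y-f\|^2\,dy\leq6/H$, and so $\|y-f\|^2\leq6/H$ for some $y\in K$.
\end{proof}

\begin{lemma}\label{lem:random}
Let $u_1,\ldots,u_d$ be independent $\T$-valued random variables, each of which takes any given value with probability at most $1/N$. If $N\geq(3H)^{4d}$, then the probability that $(u_1,\ldots,u_d)$ is not $H$-good is at most $2^dN^{-d/(2H)}$.
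\end{lemma}

\begin{proof}
Call an index $i$ {\em dependent} if $hu_i=\sum_{j<i}h_ju_j$ for some integers $1\leq h\leq H$ and $|h_j|\leq H$. Given $u_1,\ldots,u_{i-1}$, this happens for at most $H^2(2H+1)^{d-1}\leq(3H)^{2d}\leq\sqrt N$ values of $u_i$. Thus, for each set $J$ of indices, the probability that all members of $J$ are dependent is at most $N^{-|J|/2}$. Consequently, there are more than $d/H$ dependent indices with probability at most $2^dN^{-d/(2H)}$. Otherwise, the remaining indices can serve as $I$, because the largest index occurring in a non-trivial relation would be dependent.
\end{proof}

\begin{proposition}\label{prop:torsion}
Let $r_p$ be non-negative integers with $r_p=o(\log p)$, and put $D_p=\Z(p^\infty)^{r_p}$. There are injective homomorphisms $\Phi_p\colon D_p\to L$ such that:
\begin{enumerate}
\item[\rm(a)] for every $f\in L$ and $\varepsilon>0$, if $p$ is large enough, then $\dist(f,\langle\Phi_p(x)\rangle)<\varepsilon$ for all $x\in D_p$ of order $p$;
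\item[\rm(b)] $\Phi_p(B)$ is dense in $L$ for every infinite subgroup $B$ of $D_p$.
\end{enumerate}
\end{proposition}

\begin{proof}
We first define $\Phi_p$ on $D_p[p]$. Write $r=r_p$, and call an integer $H\geq2$ {\em admissible} for $p$ if $p\geq(3H)^{8H(r+1)}$. Since $r_p=o(\log p)$, each $H\geq 2$ is admissible for all large $p$. For the finitely many primes with no admissible $H$, take any embedding of $D_p[p]$ into $L_{r+1}$.

For every other prime, let $H$ be the largest admissible integer, and put $d=2H(r+1)$. Choose characters $\chi_1,\ldots,\chi_d$ of $D_p[p]$ independently and uniformly at random, and set $\Phi_p=(\chi_1,\ldots,\chi_d)$. For $x\neq0$, Lemma~\ref{lem:random} applies to $\Phi_p(x)$ with $N=p$. Thus, the probability that $\Phi_p(x)$ fails to be $H$-good for some $x\neq0$ is at most
\[
p^r\cdot2^dp^{-(r+1)}=2^d/p<1.
\]
Fix a choice for which this does not happen. Since $H\geq2$, the zero element is not $H$-good, and so $\Phi_p$ is injective on $D_p[p]$. Both $H$ and $d$ tend to infinity with $p$. Hence, (a) follows from Lemma~\ref{lem:Kron} and (\ref{eq:step}).

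Now fix $p$. Suppose that $\Phi_p$ has been defined on $D_p[p^n]$, with values in some $L_d$, and let any $H\geq1$ be given. Put $d'=2H(r+1)d$. As $L_d\subseteq L_{d'}$, we may regard $\Phi_p$ as a $d'$-tuple of characters. For $m>n$, extend these characters to $D_p[p^m]$ independently and uniformly at random. The extensions of a character form a coset of the dual of $D_p[p^m]/D_p[p^n]$, and an element $x$ of order $p^m$ has order $p^{m-n}$ in this quotient. Thus, each coordinate of $\Phi_p(x)$ is uniformly distributed on a set of size $p^{m-n}$. By Lemma~\ref{lem:random}, for large $m$ the probability that $\Phi_p(x)$ fails to be $H$-good for some $x$ of order $p^m$ is at most
\[
p^{mr}\cdot2^{d'}p^{-(m-n)(r+1)}=2^{d'}p^{n(r+1)-m}<1.
\]
Fix such an $m$, and an extension for which all these elements are $H$-good.

Performing this step successively for $H=1,2,3,\ldots$ defines $\Phi_p$ on all of $D_p$. It is injective, because it is injective on $D_p[p]$. An infinite subgroup of $D_p$ lies in none of the finite groups $D_p[p^m]$, and so it has an element of order $p^m$ for every $m$. Hence, (b) also follows from Lemma~\ref{lem:Kron} and (\ref{eq:step}).
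\end{proof}

\begin{proposition}\label{prop:free}
There is a homomorphism $\Phi_0\colon\Q^{(\cc)}\to L$ such that $\langle\Phi_0(x)\rangle$ is dense in $L$ for every $x\neq0$.
\end{proposition}

\begin{proof}
Let $E=L^2([0,1],\R)$, and let $q\colon E\to L$ be reduction modulo $1$, which is a continuous homomorphism. For a non-empty open set $W\subseteq L$, the set of $g\in E$ such that $\langle q(g)\rangle$ meets $W$ is open. It is also dense. Indeed, by Lemma~\ref{lem:Kron} and (\ref{eq:step}), for large $d$ it contains every step function on $d$ equal intervals whose values, together with $1$, are linearly independent over $\Q$. Since $L$ has a countable base, the set
\[
G=\{g\in E\mid\langle q(g)\rangle\text{ is dense in }L\}
\]
is comeager in $E$.

Each non-trivial rational linear combination of the coordinates is a continuous open map $E^n\to E$. Therefore, the set $G_n\subseteq E^n$ of tuples all of whose non-trivial rational combinations lie in $G$ is comeager. Mycielski's theorem \cite[19.1]{Kechris} states that, for comeager sets $G_n\subseteq E^n$ over a perfect Polish space $E$, there is a Cantor set $K\subseteq E$ such that every $n$-tuple of distinct points of $K$ belongs to $G_n$. As $0\notin G$, this set $K$ is linearly independent over $\Q$. Hence, its rational span is isomorphic to $\Q^{(\cc)}$, and the restriction of $q$ to the span is the desired homomorphism.
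\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:embed}]
The divisible hull of $A$ has the same $p$-ranks as $A$. Thus, by the structure theorem for divisible groups \cite{Fuchs}, we may assume that
\[
A=\Q^{(\cc)}\oplus\bigoplus_pD_p,
\]
with $D_p$ as in Proposition~\ref{prop:torsion}. Let $\Phi$ be the sum of $\Phi_0$ and the $\Phi_p$, and let $B$ be an infinite subgroup of $A$.

If $B$ has an element of infinite order, then a non-zero multiple of it lies in $\Q^{(\cc)}$, and $\Phi(B)$ is dense by Proposition~\ref{prop:free}. Otherwise, $B=\bigoplus_p(B\cap D_p)$. In this case, either infinitely many of the summands are non-trivial or one of them is infinite, and $\Phi(B)$ is dense by part (a) or part (b) of Proposition~\ref{prop:torsion}, respectively.

In particular, $\ker\Phi$ is finite. It has no element of prime order, because each $\Phi_p$ is injective. Hence, $\Phi$ is injective.
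\end{proof}

\begin{remark}
The group $L$ is extremely amenable, that is, each of its continuous actions on a non-empty compact Hausdorff space has a fixed point \cite{Glasner}. This property passes to dense subgroups. Thus, every infinite subgroup of $\Phi(A)$ is even extremely amenable.
\end{remark}

\section{The characterizations}
\label{sect:char}

In this section, we combine the preceding results to answer Problems~\ref{prob:noMAP} and \ref{prob:her}.

\begin{theorem}\label{thm:main}
Let $A$ be an abelian group, and consider the group topologies on $A$ that have a faithful unitary representation.
\begin{enumerate}
\item[\rm(a)] One of them has no infinite maximally almost-periodic subgroup if and only if $A$ has sublogarithmic ranks.
\item[\rm(b)] One of them is hereditarily minimally almost-periodic if and only if either $A$ is torsion-free, or $|A|\leq\cc$ and $A$ has sublogarithmic ranks.
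\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary by Theorem~\ref{thm:MAP} and Proposition~\ref{prop:card}. For sufficiency, we use only subgroups of powers of $L$. These are Hausdorff, and direct sums of the representation in Example~\ref{ex:L} are faithful on them.

If $|A|\leq\cc$ and $A$ has sublogarithmic ranks, then the topology induced by the embedding of Theorem~\ref{thm:embed} is hereditarily minimally almost-periodic.

In particular, $\Q$ carries such a topology. For a cardinal $\kappa$, equip $\Q^{(\kappa)}$ with the topology inherited from the resulting product $\Q^\kappa$. Every $x\in\Q^{(\kappa)}$ can be written as $(n_\alpha/m)_{\alpha<\kappa}$, with integers $n_\alpha$ and $m\geq1$. The homomorphism $y\mapsto(n_\alpha y)_{\alpha<\kappa}$ is continuous, and it maps the minimally almost-periodic group $\langle1/m\rangle\subseteq\Q$ onto $\langle x\rangle$. Thus, a continuous character of any subgroup of $\Q^{(\kappa)}$ vanishes at each element of that subgroup. Every torsion-free abelian group embeds into some $\Q^{(\kappa)}$, and so (b) is proved.

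Finally, let $A$ be any group with sublogarithmic ranks. It embeds into $\Q^{(\kappa)}\times T$ for some $\kappa$, where $T=\bigoplus_p\Z(p^\infty)^{r_p(A)}$ is countable. Give both factors the topologies just constructed. An infinite subgroup of the product either lies in $T$ or contains a non-zero element of $\Q^{(\kappa)}$. In both cases, it has a non-trivial minimally almost-periodic subgroup, and so it is not maximally almost-periodic. This proves (a).
\end{proof}

Since neither Theorem~\ref{thm:MAP}(a) nor Proposition~\ref{prop:card} involves a representation, we also obtain:

\begin{corollary}\label{cor:all}
Both equivalences of Theorem~\ref{thm:main} hold for the class of all Hausdorff group topologies on $A$, except possibly when the $p$-ranks of $A$ are finite and $o(\log^3p)$, but not $o(\log p)$. In particular, they hold if the finite $p$-ranks of $A$ are bounded, and thus for every $p$-group.
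\end{corollary}

The remaining case would disappear if the cubic bound in Theorem~\ref{thm:finite}(b) could be replaced, for large $p$ and $h$, with $r\leq\varepsilon h$, where $\varepsilon\to0$ as $\delta/\eta\to0$. This is a statement in the spirit of the polynomial Bogolyubov conjecture, and we have not been able to prove it. We end with its topological counterpart:

\begin{problem}
Must a Hausdorff abelian group with no infinite maximally almost-periodic subgroup have sublogarithmic ranks?
\end{problem}

\end{document}
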